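\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Endomorphisms of complete intersections]{Endomorphisms of complete intersections in positive characteristic}
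\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth non-linear complete intersection of dimension at least $3$ over an algebraically closed field of characteristic $p>0$. We prove that every non-constant endomorphism of $X$ is an iterated Frobenius morphism followed by a projective isomorphism. The only exceptions are the odd-dimensional quadrics in characteristic $2$. Nothing is assumed about separability or about the degree. We also prove a theorem of de Franchis type: if $X$ has no vector fields, then a smooth projective variety of the same dimension and of Picard number $1$ has only finitely many morphisms to $X$ that do not factor through Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic $p>0$. A \emph{complete intersection} is cut out in a projective space by one or more equations, all of degree at least $2$.

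The self-maps of smooth complex hypersurfaces are completely known. In dimension at least $3$, every non-constant one is an automorphism. This is due to Paranjape and Srinivas \cite{PS89} for quadrics, and to Beauville \cite{Bea01} in higher degree. Beauville's proof rests on a Hurwitz type inequality of Amerik, Rovinsky and Van de Ven \cite{ARV99}. He remarks that it extends to complete intersections with an equation of degree at least $3$, but not in general to intersections of quadrics. These results belong to the circle of Amerik's conjecture \cite{Ame97}, which bounds the degree of a finite morphism between two given complex projective manifolds with $b_2=1$ when the target is not a projective space; see \cite{Ame07} for quadric targets.

In characteristic $p$, both statements fail, since every variety defined over a finite field has Frobenius endomorphisms. The problem is whether this is the only failure.

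\begin{question}\label{ques-main}
Let $X$ be a smooth complete intersection of dimension $n\ge3$.
\begin{enumerate}
\item Is every non-constant endomorphism of $X$ an iterated Frobenius morphism, up to isomorphism?
\item Let $Y$ be a smooth projective $n$-fold of Picard number $1$. Do the morphisms $Y\to X$ that do not factor through Frobenius have bounded degree?
\end{enumerate}
\end{question}

For curves of genus at least $2$, the answers are given by the Hurwitz formula and the theorem of de Franchis (see \cite{Sam66}), because a map of curves is either separable or factors through Frobenius. In higher dimension the differential can have any rank between $0$ and $n$. The closest earlier work that we know is that of Kawakami and Totaro \cite{KT23}, who obtain obstructions in every characteristic from Bott vanishing. Their argument splits off differential forms by the trace, and it requires the degree to be prime to $p$. The inequality of \cite{ARV99} requires the differential to be generically bijective. Neither method applies to a map of intermediate rank. Such a map also kills all pluricanonical forms, so the question is not formal even for $X$ of general type. As far as we know, Question \ref{ques-main} has been open already for hypersurfaces.

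There is one family for which the answer is negative. We call $X$ \emph{exceptional} if $p=2$ and $X$ is a quadric of odd dimension. Such a quadric has endomorphisms of arbitrarily large separable degree (Example \ref{ex-char2}). Theorems \ref{thm-endo} and \ref{thm-bounded} are the main results. The first settles Question \ref{ques-main} (1) for every multidegree and every $p$.

\begin{theorem}\label{thm-endo}
Let $X$ and $Y$ be smooth complete intersections of the same dimension $n\ge3$ and the same multidegree, with $X$ not exceptional. Then every non-constant morphism $Y\to X$ is a composite
$$Y\longrightarrow Y^{(p^r)}\xrightarrow{\ \sim\ }X$$
of the $r$-th relative Frobenius morphism, for some $r\ge0$, and a projective isomorphism. In particular, every non-constant endomorphism of $X$ is bijective.
\end{theorem}

Thus the existence of a non-trivial self-map is an arithmetic condition.

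\begin{corollary}\label{cor-finite-field}
A smooth complete intersection of dimension at least $3$ has an endomorphism of degree greater than $1$ if and only if, in suitable coordinates, it is defined over a finite field.
\end{corollary}

The second theorem concerns Question \ref{ques-main} (2). Here $F_Y$ is the absolute Frobenius of $Y$.

\begin{theorem}\label{thm-bounded}
Let $X$ be a smooth complete intersection of dimension $n\ge3$ which is not exceptional, and let $Y$ be a smooth projective $n$-fold of Picard number $1$. Assume that
$$\textup{(i)}\ \ H^0(X,T_X)=0,\qquad\text{or}\qquad \textup{(ii)}\ \ H^0(Y,F_Y^*\Omega_Y)=0.$$
Then the morphisms $Y\to X$ that do not factor through the Frobenius of $Y$ have bounded degree, and all finite morphisms $Y\to X$ have bounded separable degree. In case \textup{(i)}, only finitely many morphisms $Y\to X$ do not factor through Frobenius.
\end{theorem}

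By Benoist \cite{Ben13}, condition (i) holds unless $X$ is a quadric, or $p=2$ and $X$ is an intersection of two quadrics. Outside these cases, Question \ref{ques-main} (2) therefore has a positive answer for every $Y$. Condition (ii) holds whenever $Y$ is separably rationally connected, since $F_Y^*\Omega_Y$ is negative on a very free curve.

Let us describe the method. As in \cite{ARV99} and \cite{Bea01}, we pull back sections of $\Omega_X(2)$ and study their zeros. Instead of counting the zeros, we use their equations. The $1$-form of a pencil of hyperplanes vanishes on the polar scheme of the pencil. This finite scheme has determinantal resolutions by negative line bundles, and they remain exact after any flat pull-back, separable or not. They force the pulled-back form to vanish identically. A related fact over $\mathbb{C}$ is the theorem of H\"oring, Liu and Shao \cite{HLS22} that hypersurfaces of degree at least $3$ have non-pseudoeffective tangent bundle.

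For quadrics we use the preimages of lines instead. This idea goes back to Lazarsfeld \cite{Laz84}; see also \cite{PS89} and \cite{HM99}.

We do not know whether the alternative in Theorem \ref{thm-bounded} can be dropped.

\begin{question}
Does Question \ref{ques-main} \textup{(2)} have a positive answer for every $Y$ when $X$ is not exceptional but has non-zero vector fields?
\end{question}

\section{Preliminary}

\begin{notation}\label{notation}
Let $X\subseteq\PP^N$ be a smooth complete intersection of dimension $n\ge3$, defined by forms $G_1,\dots,G_c$ of degrees $2\le d_1\le\dots\le d_c$. Thus $N=n+c$.
\begin{itemize}
\item We put
$$e=e(X):=\sum_{i=1}^c(d_i-1),\qquad a=a(X):=d_c-1.$$
Then $\omega_X=\cO_X(e-n-1)$, and $e=1$ exactly when $X$ is a quadric.

\item We have $H^i(X,\cO_X(t))=0$ for $0<i<n$ and all $t$. The Picard group of $X$ is generated by $\cO_X(1)$ (\cite[Expos\'e XII]{SGA2}).

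\item Let $\cG:=\bigoplus_i\cO_X(d_i-1)$. As $X$ is smooth, the Jacobian matrix $(\partial G_i/\partial x_j)$ defines a surjection $J$. Its kernel $\cK$ fits into exact sequences
\begin{equation}\label{eq-euler}
\begin{gathered}
0\to\cK\to\cO_X^{\oplus(N+1)}\xrightarrow{J}\cG\to0,\\
0\to\cO_X(-1)\to\cK\to T_X(-1)\to0.
\end{gathered}
\end{equation}
The inclusion of $\cO_X(-1)$ is given by the vector $(x_0,\dots,x_N)$.

\item For a $k$-variety $Y$, we write $Y\to Y^{(p^r)}$ for the $r$-th relative Frobenius. The variety $Y^{(p^r)}$ is the base change of $Y$ by an automorphism of $k$. Apart from absolute Frobenius maps, all morphisms are over $k$.

\item Let $Y$ be a smooth projective $n$-fold and $f:Y\to X$ a morphism. We put $L:=f^*\cO_X(1)$ and view $df$ as a section of $f^*T_X\otimes\Omega_Y$. If $f$ is finite, it is flat. If $Y$ has Picard number $1$ and $f$ is non-constant, then $L$ is ample and $f$ is finite.
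\end{itemize}
\end{notation}

We record two standard facts.

\begin{lemma}\label{lem-frob}
A finite surjective morphism $f:Y\to X$ of smooth varieties factors through $Y\to Y^{(p)}$ if and only if $df=0$. Hence, in positive dimension, $f$ is the composite of some $Y\to Y^{(p^r)}$ and a finite morphism $g$ with $dg\ne0$.
\end{lemma}

\begin{proof}
Since $k$ is perfect and $Y$ is smooth, the kernel of $d:\cO_Y\to\Omega_Y$ is $\cO_Y^p$. This proves the first statement. The second follows by induction on the degree.
\end{proof}

\begin{lemma}\label{lem-chase}
Let $0\to\mathcal{A}_r\to\dots\to\mathcal{A}_0\to\mathcal{M}\to0$ be an exact sequence of sheaves.
\begin{enumerate}
\item If $H^{i+j}(\mathcal{A}_j)=0$ for all $j\ge0$, then $H^i(\mathcal{M})=0$.
\item If $H^j(\mathcal{A}_j)=0$ for all $j\ge1$, then $H^0(\mathcal{A}_0)\to H^0(\mathcal{M})$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
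Break the sequence into short exact sequences.
\end{proof}

The next lemma will be applied to the source of a morphism.

\begin{lemma}\label{lem-omega}
Let $Y$ be a smooth complete intersection of dimension $n\ge3$, and put $e=e(Y)$ and $a=a(Y)$. Then $H^i(Y,\Omega_Y(-t))=0$ in each of the following cases:
\begin{enumerate}
\item $i=0$ and $t\ge0$;
\item $1\le i\le n-2$ and $t>0$;
\item $i=n-1$ and $t\ge e+(n-1)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq-euler} for $Y$. The dual of the first sequence gives $H^i(\cK^\vee(-1-t))=0$ for $0\le i\le n-2$ and $t\ge0$. Then (1) and (2) follow from
$$0\to\Omega_Y(-t)\to\cK^\vee(-1-t)\to\cO_Y(-t)\to0.$$

For (3), put $l:=t+e-n$. By Serre duality, we need $H^1(T_Y(l-1))=0$. Since $H^2(\cO_Y(l-1))=0$, it suffices to show that $H^1(\cK(l))=0$. The Buchsbaum--Rim complex of the surjection $J$ is exact (\cite[Appendix A2.6]{Eis95}). It gives a resolution
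$$0\to\mathcal{R}_n\to\dots\to\mathcal{R}_0\to\cK\to0,\qquad
\mathcal{R}_j=\textstyle\bigwedge^{c+1+j}k^{N+1}\otimes(\Sym^j\cG)^\vee(-e).$$
Each $\mathcal{R}_j$ is a sum of line bundles. By Lemma \ref{lem-chase}, only $H^n(\mathcal{R}_{n-1}(l))$ has to be examined. The summands of $\mathcal{R}_{n-1}(l)$ are of the form $\cO_Y(l-b)$ with $b\le e+(n-1)a\le t$. Hence $l-b>e-n-1$, and their $n$-th cohomology vanishes.
\end{proof}

Finally, we describe the $1$-forms along the lines of a quadric. Let $Q=\{q=0\}$ be a smooth quadric of dimension $n\ge3$ which is not exceptional. Its points are the isotropic lines in a vector space $V$ of dimension $n+2$, and the polar form $B$ of $q$ is non-degenerate. We use the same letter for a point and a vector representing it. For $x\in Q$, the tangent hyperplane section $D_x:=Q\cap x^\perp$ is the cone over a smooth quadric of dimension $n-2\ge1$. It is a prime divisor, and it is the union of the lines of $Q$ through $x$.

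\begin{lemma}\label{lem-lines}
Let $Q$ be as above.
\begin{enumerate}
\item The bundle $\Omega_Q$ is the subbundle of $\bigwedge^2V\otimes\cO_Q$ with fibre $x\wedge x^\perp$ at $x$.
\item The Pl\"ucker vector of a line $\ell\subseteq Q$ defines a section $\eta_\ell$ of $\Omega_Q|_\ell$. The lines through $x$ form an irreducible family, and their covectors $\eta_\ell(x)$ span the cotangent space at $x$.
\item For each line $\ell\subseteq Q$, there is a plane which meets $Q$ in the double line $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $u\wedge w$ of $\bigwedge^2V$ defines the vector field $x\mapsto B(x,u)w-B(x,w)u$ on $Q$. Taking $B(x,u)=1$ and $w\in x^\perp$, we see that these fields generate $T_Q$. Pairing the value at $x$ with $z\in x^\perp$ gives
$$B(x,u)B(z,w)-B(x,w)B(z,u),$$
which is the pairing of $x\wedge z$ with $u\wedge w$ induced by $B$. Dualizing proves (1).

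The lines through $x$ correspond to the isotropic directions $z$ in $x^\perp/kx$, and $\eta_\ell(x)=x\wedge z$. These directions form an irreducible quadric spanning $x^\perp/kx$. This proves (2).

For (3), choose $z\in\ell^\perp$ with $q(z)\neq0$. This is possible because $\dim\ell^\perp=n>(n+2)/2$. On the span of $\ell$ and $z$, the form $q$ is the square of an equation of $\ell$.
\end{proof}

\section{Polar schemes and vector fields along finite morphisms}

In this section, $X$ is as in Notation \ref{notation}. The main result is the vanishing criterion in Proposition \ref{pro-key}.

Choose general homogeneous coordinates $x_0,\dots,x_N$, and put
$$s:=x_0\,dx_1-x_1\,dx_0\in H^0(X,\Omega_X(2)).$$
Let $J':\cO_X^{\oplus(N-1)}\to\cG$ be given by the partial derivatives with respect to $x_2,\dots,x_N$. The \emph{polar scheme} $Z\subseteq X$ is defined by the maximal minors of $J'$.

\begin{lemma}\label{lem-polar}
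The scheme $Z$ is finite, the map $J'$ has corank at most $1$ everywhere, and the image of $s$ in $\Omega_X(2)\otimes\cO_Z$ is zero.
\end{lemma}

\begin{proof}
The Gauss map sends $x\in X$ to the $c$-dimensional space $\gamma(x)$ of linear forms spanned by the $dG_i(x)$. The corank of $J'$ at $x$ is the dimension of $\gamma(x)\cap\langle x_0,x_1\rangle$. In the Grassmannian, the subspaces meeting $\langle x_0,x_1\rangle$ non-trivially form a subvariety of codimension $n$. Those containing it form a subvariety which is empty or of codimension $2n+2$. In every characteristic, the preimage of a general translate of a subvariety of a homogeneous space is empty or has the expected dimension (\cite{Kle74}). This proves the first two assertions.

Near a point of $Z$, the module $\coker J'$ is therefore cyclic. Its Fitting ideal is the ideal of $Z$, so it is isomorphic to $\cO_Z$. Let $\lambda:\cG\to\cO_Z$ be the resulting local surjection. Then
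$$\lambda\circ J=(\lambda_0,\lambda_1,0,\dots,0),$$
and $\lambda_0,\lambda_1$ generate the unit ideal of $\cO_Z$ because $J$ is surjective.

Every local section $v=(v_0,\dots,v_N)$ of $\cK$ satisfies $\lambda_0v_0+\lambda_1v_1=0$ in $\cO_Z$. In particular, $\lambda_0x_0+\lambda_1x_1=0$. It follows that $x_0v_1-x_1v_0=0$ in $\cO_Z$. This expression is the value of $s$ on the tangent vector represented by $v$.
\end{proof}

We need two resolutions. The first is efficient when $X$ has many equations, and the second when one equation has large degree.

\begin{lemma}\label{lem-res}
Let $(b_1,\dots,b_n)$ be either of the sequences
\begin{equation}\label{eq-b}
b_j=e+j-1\qquad\text{or}\qquad b_j=ja.
\end{equation}
Then there is an exact sequence
$$0\to\cP_n\to\dots\to\cP_1\to\cP_0\to\cD\to0$$
with the following properties.
\begin{enumerate}
\item The sheaf $\cD$ is an $\cO_Z$-module.
\item The sheaf $\cP_0$ is locally free and has $\cO_X$ as a direct summand.
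\item For $j\ge1$, the sheaf $\cP_j$ is a sum of line bundles $\cO_X(-b)$ with $b\ge b_j$.
\end{enumerate}
For the first sequence, one can take $\cD=\cO_Z$, $\cP_0=\cO_X$, and $\cP_1$ a sum of copies of $\cO_X(-e)$.
\end{lemma}

\begin{proof}
The scheme $Z$ has the expected codimension $(N-1)-c+1=n$. So the Eagon--Northcott complex of $J'$ resolves $\cO_Z$ (\cite[Theorem A2.10]{Eis95}). For $1\le j\le n$, its terms are
$$\cP_j=\textstyle\bigwedge^{c+j-1}k^{N-1}\otimes(\Sym^{j-1}\cG)^\vee(-e).$$
This gives the first case.

For the second case, regard the columns of $J'$ as $N-1$ elements of degree $1$ in the graded algebra $\Sym\cG$. The degree $n$ part of their Koszul complex, twisted by $\cO_X(-na)$, has terms
$$\cP_j=\textstyle\bigwedge^jk^{N-1}\otimes(\Sym^{n-j}\cG)(-na),\qquad 0\le j\le n.$$
Since $\cO_X(a)$ is a summand of $\cG$ of maximal degree, (2) and (3) hold.

By Lemma \ref{lem-polar}, we can choose local bases in which $\Sym\cG=\cO_X[T_1,\dots,T_c]$ and the $N-1$ elements are
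$$T_1,\dots,T_{c-1},\ z_1T_c,\dots,z_nT_c.$$
Here $z_1,\dots,z_n$ generate the ideal of $Z$. As $T_1,\dots,T_{c-1}$ is a regular sequence, the Koszul complex is quasi-isomorphic to that of $z_1T_c,\dots,z_nT_c$ over $\cO_X[T_c]$. The degree $n$ part of the latter is the Koszul complex of $z_1,\dots,z_n$ over $\cO_X$. It resolves $\cO_Z$, because $Z$ is finite and $X$ is smooth. This proves exactness and (1).
\end{proof}

\begin{proposition}\label{pro-key}
Let $f:Y\to X$ be a finite morphism from a smooth projective $n$-fold, and let $\cE$ be a vector bundle on $Y$. Fix one of the sequences \eqref{eq-b}. Suppose that
$$H^{j-1}(Y,\cE\otimes L^{2-b})=0\qquad\text{for all }1\le j\le n\text{ and all }b\ge b_j.$$
Then $H^0(Y,f^*T_X\otimes\cE)=0$.
\end{proposition}

\begin{proof}
Let $v\in H^0(Y,f^*T_X\otimes\cE)$. Contracting with $s$ gives
$$u:=\langle f^*s,v\rangle\in H^0(Y,\cE\otimes L^2).$$
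By Lemma \ref{lem-polar}, $u$ vanishes on the scheme $f^{-1}(Z)$. Through the summand $\cO_X\subseteq\cP_0$, we view $u$ as a section of $\cE\otimes L^2\otimes f^*\cP_0$. Since $\cD$ is an $\cO_Z$-module, $u$ is a section of
$$\mathcal{M}:=\ker\big(\cE\otimes L^2\otimes f^*\cP_0\to\cE\otimes L^2\otimes f^*\cD\big).$$
As $f$ is flat, the bundles $\cE\otimes L^2\otimes f^*\cP_j$ with $1\le j\le n$ form a resolution of $\mathcal{M}$. Our hypothesis and Lemma \ref{lem-chase} give $H^0(\mathcal{M})=0$. Hence $u=0$.

This holds for every general pencil $\langle x_0,x_1\rangle$. The forms of the general pencils span $H^0(\PP^N,\Omega_{\PP^N}(2))$, so they generate $\Omega_X(2)$. Therefore $v=0$.
\end{proof}

\section{Morphisms between complete intersections, Proof of Theorem \ref{thm-endo}}

We begin with an explicit bound, in which the two multidegrees may differ. Put
$$\beta(X):=\max\{e(X)+n-1,\ n\,a(X)\}.$$

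\begin{proposition}\label{pro-effective}
Let $X$ and $Y$ be smooth complete intersections of dimension $n\ge3$, with $X$ not a quadric. Let $f:Y\to X$ be a morphism with $df\ne0$, and write $L=\cO_Y(m)$. Then
$$m\,(\beta(X)-2)<e(Y)+(n-1)\,a(Y).$$
\end{proposition}

\begin{proof}
The morphism $f$ is finite and $m\ge1$. Choose a sequence in \eqref{eq-b} with $b_n=\beta(X)$. We have $e(X)\ge2$, and if $a(X)=1$, the maximum is attained only by the first sequence. Hence $b_1\ge2$, and $b_j\ge3$ for $j\ge2$.

Suppose that the inequality fails. We verify the hypothesis of Proposition \ref{pro-key} for $\cE=\Omega_Y$. Let $b\ge b_j$ and $t:=m(b-2)$. Then $t\ge0$ if $j=1$, and $t>0$ if $2\le j\le n-1$. If $j=n$, then $t\ge e(Y)+(n-1)a(Y)$. In each case $H^{j-1}(Y,\Omega_Y(-t))=0$ by Lemma \ref{lem-omega}. So $df=0$, a contradiction.
\end{proof}

For a quadric we have $b_1=1$, and a different argument is needed.

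\begin{proposition}\label{pro-quadric}
Let $Q$ be a smooth quadric of dimension $n\ge3$ which is not exceptional. Then every morphism $f:Q\to Q$ with $df\ne0$ satisfies $f^*\cO_Q(1)\cong\cO_Q(1)$.
\end{proposition}

\begin{proof}
Write $L=\cO_Q(m)$ with $m\ge1$. Let $W\subseteq H^0(Q,\cO_Q(m))$ be the pull-back of the space of linear forms. It has dimension $n+2$.

Let $y$ be a point with $df_y\ne0$, and put $x:=f(y)$. By Lemma \ref{lem-lines} (2), a general line $\ell$ through $x$ satisfies $\eta_\ell(x)\circ df_y\neq0$. Let $C$ be the preimage of $\ell$ with its reduced structure. By Lemma \ref{lem-lines} (3), $C$ is the support of a complete intersection curve in $\PP^{n+1}$, so it is connected.

Now $\eta_\ell\circ df$ is a section of $\Omega_Q|_C\subseteq\bigwedge^2V\otimes\cO_C$. It is therefore a constant $\mu\in\bigwedge^2V$. Evaluating at $y$ gives $\mu=y\wedge w\ne0$ for some $w\in y^\perp$. Evaluating at any $z\in C$ gives $z\wedge\mu=0$, so that $z\in\langle y,w\rangle\subseteq y^\perp$. Thus $C\subseteq D_y$.

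Every component of $f^{-1}(D_x)$ dominates $D_x$, and the general lines through $x$ cover a dense open subset of $D_x$. Hence $f^{-1}(D_x)$ is supported on the prime divisor $D_y$. Consequently,
\begin{equation}\label{eq-power}
f^*B(x,\cdot)\ \text{ is a non-zero multiple of }\ B(y,\cdot)^m.
\end{equation}

As $y$ varies in a dense open set, the forms $B(x,\cdot)$ span all linear forms. If $p$ divided $m$, then by \eqref{eq-power} the space $W$ would be spanned by $p$-th powers, and $df$ would vanish. So $p\nmid m$.

By \eqref{eq-power}, the map $y\mapsto B(y,\cdot)^m$ sends the affine cone over $Q$ into $W$. Differentiating it, and using $p\nmid m$, we find that $W$ contains the $(n+1)$-dimensional space
$$W_y:=\{B(y,\cdot)^{m-1}B(z,\cdot)\mid z\in y^\perp\}$$
for every $y\in Q$. For two distinct points $y,y'$, we get $\dim(W_y\cap W_{y'})\ge n$.

Suppose that $m\ge2$. An element $B(y,\cdot)^{m-1}B(z,\cdot)$ of this intersection vanishes on $D_{y'}\ne D_y$. So $B(z,\cdot)$ vanishes on $D_{y'}$, and $z$ is proportional to $y'$. The intersection then has dimension at most $1$, a contradiction.
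\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-endo}]
Each $Y^{(p^r)}$ is a smooth complete intersection of the same multidegree as $Y$. By Lemma \ref{lem-frob}, it suffices to show that a morphism $f:Y\to X$ with $df\ne0$ is a projective isomorphism. Write $L=\cO_Y(m)$.

We claim that $m=1$. If $X$ is a quadric, then $Y\cong X$ and Proposition \ref{pro-quadric} applies. Otherwise, let $e\ge2$, $a$ and $\beta$ be the common invariants of $X$ and $Y$. By Proposition \ref{pro-effective}, it is enough to show that
$$2(\beta-2)\ge e+(n-1)a.$$
If $n+a\ge5$, this follows from
$$2\beta-4\ge(e+n-1)+na-4=e+(n-1)a+(n+a-5).$$
In the remaining case, $n=3$ and $a=1$. Then $\beta=e+2$, and the inequality reads $2e\ge e+2$. The claim is proved.

Since $X$ and $Y$ have the same degree and $m=1$, the finite morphism $f$ has degree $1$. It is an isomorphism because $X$ is normal. Both varieties are embedded by the complete linear system of $\cO(1)$, so $f$ is projective.
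\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-finite-field}]
A variety defined over $\mathbb{F}_{p^r}$ has the endomorphism which raises the coordinates to the power $p^r$. For the converse, we may assume that $X$ is not a quadric, as every smooth quadric is defined over $\mathbb{F}_p$ in suitable coordinates.

By Theorem \ref{thm-endo}, an endomorphism of degree greater than $1$ gives $X^{(p^r)}=gX$ for some $r\ge1$ and some $g\in\mathrm{GL}_{N+1}(k)$. By Lang's theorem \cite{Lan56}, we can write $g=(h^{(p^r)})^{-1}h$ with $h\in\mathrm{GL}_{N+1}(k)$. Then $(hX)^{(p^r)}=hX$. Each graded piece of the ideal of $hX$ is thus stable under raising coefficients to the power $p^r$. Its reduced echelon basis therefore has coefficients in $\mathbb{F}_{p^r}$.
\end{proof}

The following well-known construction shows that the exceptional quadrics must be excluded from both main theorems.

\begin{example}\label{ex-char2}
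Let $p=2$, let $n$ be odd, and let
$$Q=\{x_0^2=x_1x_2+x_3x_4+\dots+x_nx_{n+1}\}\subseteq\PP^{n+1}.$$
Forgetting $x_0$ defines a finite morphism $Q\to\PP^n$. In the other direction, there is the finite morphism
$$[u_1:\dots:u_{n+1}]\mapsto[u_1u_2+\dots+u_nu_{n+1}:u_1^2:\dots:u_{n+1}^2].$$
Both are bijective. Between them, insert the map which raises the coordinates of $\PP^n$ to an odd power $l$. The result is an endomorphism of $Q$ of separable degree $l^n$.
\end{example}

\section{Boundedness up to Frobenius, Proof of Theorem \ref{thm-bounded}}

In this section, $Y$ is an arbitrary smooth projective $n$-fold and $f:Y\to X$ is finite. We say that $L$ is \emph{large for} a vector bundle $\cE$ on $Y$ if
$$H^i(Y,\cE\otimes L^{-j})=0\qquad\text{for all }i<n\text{ and all }j\ge1.$$

Let $H$ be an ample line bundle on $Y$. Fujita's vanishing theorem \cite{Fuj83} holds in every characteristic. For a coherent sheaf $\mathcal{F}$, it gives an integer $m_0>0$ such that $\mathcal{F}\otimes M$ has no higher cohomology whenever the line bundle $M\otimes H^{-m_0}$ is nef. Apply it to $\mathcal{F}=\cE^\vee\otimes\omega_Y$. By Serre duality, $L$ is large for $\cE$ as soon as $L\otimes H^{-m_0}$ is nef.

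\begin{proposition}\label{pro-no-fields}
Suppose that $H^0(X,T_X)=0$, and let $\delta$ be the degree of $X$. Let $A$ be a line bundle on $Y$ such that $L$ is large for $A$ and for $A^\delta$. Then $H^0(Y,f^*T_X\otimes A)=0$.
\end{proposition}

\begin{proof}
Quadrics have vector fields, so $e\ge2$. If $e\ge3$, apply Proposition \ref{pro-key} with $b_j=e+j-1$. So assume that $e=2$, and let $v\in H^0(Y,f^*T_X\otimes A)$.

Choose general pencils whose forms $s_1,\dots,s_\nu$ generate $\Omega_X(2)$. They give an exact sequence of vector bundles
$$0\to T_X\to\cO_X(2)^{\oplus\nu}\to\mathcal{Q}\to0.$$
Each section $\langle f^*s_i,v\rangle$ of $A\otimes L^2$ vanishes on the preimage of the corresponding polar scheme. Pull back the first resolution of Lemma \ref{lem-res} and tensor it with $A\otimes L^2$. The term coming from $\cP_1$ is a sum of copies of $A$. The later terms are sums of bundles $A\otimes L^{-j}$ with $j\ge1$. By Lemma \ref{lem-chase} (2), the section $\langle f^*s_i,v\rangle$ lies in the image of $H^0(X,\cO_X(2))\otimes H^0(Y,A)$.

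Hence $v$ is the restriction to the graph of $f$ of a section
$$w\in H^0\big(X\times Y,\ \cO_X(2)^{\oplus\nu}\boxtimes A\big).$$
Its image $\bar w\in H^0(X\times Y,\mathcal{Q}\boxtimes A)$ vanishes on the graph. We claim that $\bar w=0$.

Suppose not. A general linear section of $X$ of codimension $n$ consists of $\delta$ reduced points $P_1,\dots,P_\delta$, and $\bar w$ is non-zero on each $\{P_i\}\times Y$. A suitable linear form on the fibre of $\mathcal{Q}$ at $P_i$ then gives a non-zero section $\alpha_i\in H^0(Y,A)$ which vanishes on the scheme $f^{-1}(P_i)$. The product $\alpha_1\cdots\alpha_\delta$ is a non-zero section of $A^\delta$ vanishing on the disjoint union of these fibres. This union is a complete intersection of $n$ members of $|L|$. Since $L$ is large for $A^\delta$, the Koszul resolution of its ideal shows that no such section exists. This proves the claim.

Therefore $w\in H^0(X,T_X)\otimes H^0(Y,A)=0$, and $v=0$.
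\end{proof}

When $X$ has vector fields, we use the hypothesis on $Y$ instead.

\begin{proposition}\label{pro-no-forms}
Suppose that $X$ is not exceptional and that $H^0(Y,F_Y^*\Omega_Y)=0$. If $L$ is large for $\Omega_Y$ and for $F_Y^*\Omega_Y$, then $df=0$.
\end{proposition}

\begin{proof}
The hypothesis implies $H^0(Y,\Omega_Y)=0$. If $e\ge2$, then Proposition \ref{pro-key} applies with $\cE=\Omega_Y$ and $b_j=e+j-1$.

Now let $X$ be a quadric and $\ell\subseteq X$ a line. Let $2\ell$ be a plane section as in Lemma \ref{lem-lines} (3). Let $C\subseteq C'$ be the scheme-theoretic preimages of $\ell$ and $2\ell$. Then $C'$ is a complete intersection of $n-1$ members of $|L|$. The Koszul resolution of $\cO_{C'}$ and Lemma \ref{lem-chase} give
$$H^0(C',F_Y^*\Omega_Y|_{C'})=0.$$

The ideal of $C$ in $C'$ has square zero. So the absolute Frobenius of $C'$ factors through a map $C'\to C$. Pulling back the section $\eta_\ell\circ df$ of $\Omega_Y|_C$ along this map gives a section of $F_Y^*\Omega_Y|_{C'}$, which must be zero. Hence $\eta_\ell(f(y))\circ df_y=0$ at every closed point $y$ of $C$. This holds for all lines $\ell$, so $df=0$ by Lemma \ref{lem-lines} (2).
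\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
Let $H$ be an ample line bundle generating the Picard group of $Y$ modulo numerical equivalence. A non-constant morphism $f:Y\to X$ is finite. Write $L\equiv H^m$, so that $\deg(f)=m^n(H^n)/\delta$, where $(H^n)$ is the top self-intersection number.

Choose a line bundle $A$ such that $\Omega_Y$ embeds in a sum of copies of $A$. There is an integer $m_0$ such that $L$ is large for $A$, $A^\delta$, $\Omega_Y$ and $F_Y^*\Omega_Y$ whenever $m\ge m_0$. For such $m$ we have $df=0$, by Proposition \ref{pro-no-fields} in case (i) and by Proposition \ref{pro-no-forms} in case (ii). By Lemma \ref{lem-frob}, a morphism which does not factor through Frobenius therefore has degree less than $m_0^n(H^n)/\delta$.

The conditions defining $m_0$ are preserved under base change by an automorphism of $k$, and so is condition (ii). Hence the same bound holds for every $Y^{(p^r)}$. By Lemma \ref{lem-frob} again, it bounds the separable degree of every finite morphism $Y\to X$.

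Finally, assume (i). The finite morphisms with $m<m_0$ are parametrized by a scheme of finite type, since their graphs have finitely many Hilbert polynomials. Its tangent space at $f$ is $H^0(Y,f^*T_X)$. It remains to show that this space is zero.

Let $\varphi:Y'\to Y$ be the $r$-th relative Frobenius of the variety $Y'$ with $Y'^{(p^r)}=Y$. As schemes with a line bundle, $(Y',\varphi^*L)$ and $(Y,L^{p^r})$ are isomorphic. So $\varphi^*L$ is large for $\cO_{Y'}$ when $r$ is large. Applying Proposition \ref{pro-no-fields} to $f\circ\varphi$ and the trivial line bundle, we obtain
$$H^0(Y,f^*T_X)\subseteq H^0(Y',\varphi^*f^*T_X)=0.$$
The parameter scheme is therefore finite.
\end{proof}

\end{document}
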